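\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tb}{\operatorname{tb}}

\title{Ruled Grid Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornwell and McNew enumerated the unknots among the grid diagrams that come from cycles, and found them to be super-exponentially rare. We consider arbitrary grid diagrams, keeping only one property of cycle diagrams: the associated Legendrian link has a normal ruling. We show that a random grid diagram of size $n$ is an unknot of maximal Thurston--Bennequin number with probability $n^{-\Theta(n)}$, and that the same is true of every knot for which the Kauffman bound is sharp. We also show that every link has at least $n!\,(c\log n)^n$ grid diagrams of size $n$. The upper bound is proved by studying a ruling with as many switches as possible.
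\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two orderings $\sigma_1,\ldots,\sigma_n$ and $\tau_1,\ldots,\tau_n$ of the numbers $1,\ldots,n$ are enough to describe a knot. Visit the points
\[(\sigma_1,\tau_1),\ (\sigma_1,\tau_2),\ (\sigma_2,\tau_2),\ \ldots,\ (\sigma_n,\tau_n),\ (\sigma_n,\tau_1)\]
in turn along straight segments, close up the path, and let vertical segments pass over horizontal ones. The picture is a \textit{grid diagram} of size $n$. If the orderings are uniform and independent, we obtain the \textit{random grid model} \cite{Zohar}. Its diagram $G_n$ is uniformly distributed among the $n!(n-1)!/2$ grid diagrams of size $n$ that have one component.

The Frisch--Wasserman--Delbr\"uck conjecture predicts that a large random knot is unlikely to have any prescribed type. Witte \cite{Witte} confirmed it for this model with the bound $\mathcal O(n^{-1/10})$, the same rate as was obtained for petal diagrams in \cite{EHLN}. This is the best upper bound we know of in the literature. Much more is known on the diagonal $\sigma=\tau$ of the model, where $G_n$ is the \textit{cycle diagram} of a cyclic permutation. Cornwell and McNew \cite{CM} proved that the unknots there are counted by the Schr\"oder numbers, so that their probability is $n^{-n}e^{\mathcal O(n)}$. The contrast suggests two questions.
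\begin{enumerate}
    \item Does super-exponential decay persist away from the diagonal?
    \item How many grid diagrams of size $n$ does a given knot have?
\end{enumerate}

The argument of \cite{CM} goes through the Legendrian link of a grid diagram, and the Legendrian knots that come from cycles are special. Each has a \textit{normal ruling}, and therefore has the largest possible Thurston--Bennequin number. Call a grid diagram \textit{ruled} if its Legendrian link has a normal ruling. (The definitions are recalled in Section \ref{sec:knots}.) In this paper we show that this property alone forces super-exponential decay.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all large $n$, at most $n^{-cn}(n!)^2$ grid diagrams of size $n$ are ruled and represent a link with crossing number at most $cn$.
\end{theorem}

Together with a lower bound, this determines the order of the logarithm of the probability in the random grid model.

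\begin{theorem}\label{thm:prob}
There is an absolute constant $c>0$ with the following property. Let $K$ be a knot that has a ruled grid diagram, and let $p_n(K)$ be the probability that $G_n$ represents $K$ and has the largest Thurston--Bennequin number possible for a diagram of $K$. Then, for all large $n$,
\[n^{-n}\le p_n(K)\le n^{-cn}.\]
\end{theorem}

The hypothesis on $K$ holds for the unknot, for every knot associated to a cycle, for every alternating knot, and for the mirror of every positive or $+$adequate knot \cite{Kalman}. Our last result concerns question (2) and has no Legendrian hypothesis.

\begin{theorem}\label{thm:lower}
For all large $n$, any given link has at least $n!\left(\frac15\log_2 n\right)^n$ grid diagrams of size $n$.
\end{theorem}

So the unknot is more likely in the full model than on its diagonal, by a factor of at least $(c\log n)^n$ for some $c>0$.

We do not have a complete answer to either question. Our upper bound says nothing about diagrams of the unknot whose Thurston--Bennequin number is below $-1$, and the constant that we obtain in Theorem \ref{thm:main} is very small. We return to both points in Section \ref{sec:further}.

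On the diagonal, Bennequin's inequality shows that every unknot has a kink, which can be removed \cite{CM}. For general grid diagrams the simplification may have to begin with a sequence of exchange moves \cite{Dyn}, and hard diagrams exist even when the Thurston--Bennequin number is maximal \cite{BCW,CRS}. Our proof never simplifies the diagram. A ruling cuts it into about $n$ rectangles, attached to one another in a nearly tree-like pattern, and there are few such patterns. For each pattern, almost every placement of the rows and columns brings two similar pieces close together in a clasp. From the clasp we build a ruling with more switches, which is impossible if we began with the largest one.

Several ingredients have precedents. Clasps of rulings were studied by Atiponrat \cite{Atip}, building on the departures and returns of Ng and Sabloff \cite{NS}. Breen, Christian and Wu \cite{BCW} use the uniqueness of its ruling to constrain fronts of the standard Legendrian unknot. Spanning surfaces assembled from rectangles are due to Dynnikov and Prasolov \cite{DP}. Our probability estimate is a variant of the count of antichains in random orders \cite{Brightwell}.

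We describe the decomposition into rectangles in Section \ref{sec:tiles} and construct the new ruling in Section \ref{sec:clasps}. Theorem \ref{thm:main} is proved in Section \ref{sec:upper}. The lower bounds, which complete the proofs of Theorems \ref{thm:prob} and \ref{thm:lower}, are in Section \ref{sec:further}.

\section{Fronts and Rulings}\label{sec:knots}

A grid diagram $G$ of size $n$ has $n$ vertical segments, its \textit{columns}, and $n$ horizontal segments, its \textit{rows}. No two are collinear, and their endpoints are matched in pairs to form $2n$ \textit{corners}. We refer to columns and rows together as \textit{lines}, and use the same letter for a line and its coordinate. Only the order of the columns and the order of the rows matter, so the lines may be placed at real coordinates. Diagrams are unoriented. We write $K(G)$ for the link obtained by passing columns over rows.

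\subsection{Legendrian links}
Fix $\theta>0$, and call $x+\theta y$ the \textit{time} and $y$ the \textit{height} of the point $(x,y)$. Draw $G$ with time running to the right. Make its lower-left corners into left cusps and its upper-right corners into right cusps, and round off the other corners. This is the front of a Legendrian link $\Lambda(G)$, whose underlying link is the mirror of $K(G)$. Varying $\theta$ does not change the Legendrian type, which is the one used in \cite{CM}. By the Thurston--Bennequin number of $G$ we mean that of $\Lambda(G)$.

Every Legendrian link has the form $\Lambda(G)$. Its type is unchanged by cyclic shifts of the lines, and by \textit{commutations}, which exchange two adjacent parallel lines whose spans are disjoint or strictly nested \cite{NT}.

We always take $\theta$ so small that different columns occupy disjoint intervals of time. Thus at any moment at most one strand is climbing a column, while all the others run along distinct rows. Cusps and crossings occur at distinct times, in an order that depends only on $G$.

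\subsection{Rulings}
To \textit{resolve} a crossing is to let the two strands bounce off one another, so that each keeps its position relative to the other. In a grid diagram, the strand arriving along the row turns up, and the strand arriving along the column turns right.

An \textit{eye} consists of two paths, \textit{upper} and \textit{lower}, that run forward in time from a left cusp to a right cusp and meet nowhere else. At each moment of its existence an eye spans an interval of heights. Two eyes are \textit{disjoint} or \textit{nested} at a given time if these intervals are, and otherwise they are \textit{interlaced}. The following notion is due to Chekanov and Pushkar \cite{ChP} and to Fuchs \cite{Fuchs}.

\begin{definition}\label{def:ruling}
A (normal, ungraded) \textbf{ruling} is a set $\rho$ of crossings, called \textbf{switches}, such that:
\begin{enumerate}
    \item After the switches are resolved, every component of the front is an eye.
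    \item The two paths at each switch belong to different eyes, which are disjoint or nested at that time.
\end{enumerate}
We put $j(\rho)=\#\{\text{switches}\}-\#\{\text{eyes}\}+1$. A ruling is \textbf{maximal} if no ruling of the same front has more switches.
\end{definition}

\begin{example}
The cycle diagram of a cycle is ruled. At each of its crossings both strands are oriented forward in time or both backward, so resolving all the crossings produces the Seifert circles. These are pairwise disjoint, and each has just one cusp of each kind \cite[Section 5]{CM}.
\end{example}

Let $F(a,z)$ be the Dubrovnik form of the Kauffman polynomial of a Legendrian link $\Lambda$. It depends only on the underlying oriented link, and it gives the \textit{Kauffman bound} $\tb(\Lambda)\le-\deg_aF-1$. We need the following result.

\begin{theorem}[Rutherford \cite{Ruth}]\label{thm:ruth}
For any front of $\Lambda$, the sum $\sum_\rho z^{j(\rho)}$ over all rulings is the coefficient of $a^{-\tb(\Lambda)-1}$ in $F(a,z)$.
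\end{theorem}

So a ruling exists exactly when the Kauffman bound is attained. In particular, if a knot has a ruled diagram, then its ruled diagrams are precisely its diagrams of largest Thurston--Bennequin number. The degree of $F$ in $z$ is at most the crossing number \cite{Thistle}, and therefore every ruling of $G$ satisfies
\begin{equation}\label{eq:degree}
    j(\rho)\le \operatorname{cr}(K(G)).
\end{equation}

\section{Tiles}\label{sec:tiles}

Let $\rho$ be a ruling of a grid diagram $G$. The two paths of an eye are staircases that climb to the right. List their vertical segments in order of time as $v_0,v_1,\ldots,v_s$. The first of these starts at the left cusp, and the last ends at the right cusp. Between $v_{i-1}$ and $v_i$ both paths run along rows, and we record this by a \textit{tile}. The tile is a rectangle whose left and right \textit{sides} have the coordinates of $v_{i-1}$ and $v_i$, and whose bottom and top sides lie on these two rows. It has width zero if $v_{i-1}$ and $v_i$ are parts of the same column. We say that each side \textit{belongs to} the corresponding line.

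Next we connect some vertices of the tiles in pairs, by \textit{joints} of two types.
\begin{itemize}
    \item Suppose that $0<i<s$. If $v_i$ is on the upper path, then the tiles on either side of it have a common bottom vertex. If it is on the lower path, they have a common top vertex. We join these two vertices, and call the joint a \textit{cut}.
    \item The remaining $2s+2$ vertices of the tiles of the eye are the endpoints of $v_0,\ldots,v_s$. Each is a corner of $G$ or a switch. At every switch we join the two vertices, one from each eye, that lie there.
\end{itemize}
The vertices that are left unjoined are exactly the $2n$ corners of $G$. A joint \textit{links} the two vertical sides that end at it, and also the two horizontal sides.

\begin{definition}
The \textbf{scheme} of $\rho$ is its set of tiles, with their sides marked left, right, bottom and top, together with the joints and their types. It does not include any coordinates. We write $\Gamma$ for the graph whose nodes are the tiles and whose edges are the joints. It has $N$ nodes, $k$ components and cycle rank $r$.
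\end{definition}

\begin{example}
The cycle diagram of $231$ has no crossings, and is itself an eye. Its tiles are $[1,2]\times[1,2]$ and $[2,3]\times[1,3]$, joined by a cut at $(2,1)$.
\end{example}

\begin{lemma}\label{lem:scheme}
Two sides belong to the same line if and only if they are connected by a chain of linked sides. Consequently $G$ is determined by the scheme and the orders of its columns and of its rows. Moreover,
\[r=j(\rho)-1+k,\qquad N=n+r-k,\]
and $k$ is at most the number of components of $K(G)$.
\end{lemma}

\begin{proof}
Linked sides belong to the same line. Conversely, the switches divide a line into segments, each of which lies on a path of an eye. A vertical segment accounts for one side, or for two sides linked by a cut. A horizontal segment accounts for a run of consecutive sides linked by cuts. Consecutive segments are linked at the switch between them. This proves the first claim. The scheme therefore identifies the lines, and its unjoined vertices tell us which pairs of lines meet at corners.

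An eye with $s$ tiles has $s-1$ cuts, so there are $N+j(\rho)-1$ joints in all. This gives the formula for $r$. Counting vertices gives $4N=2n+2(N+j(\rho)-1)$, and hence the formula for $N$. Finally, two lines that meet at a corner share a tile, so all the lines of a component of $K(G)$ lie in a single component of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:count}
Up to isomorphism, there are at most $9^{4N}(32N^2)^r$ schemes with $N$ tiles and cycle rank $r$.
\end{lemma}

\begin{proof}
Choose a rooted spanning forest of $\Gamma$ and list the tiles in depth-first order, one tree after another. For each of the $4N$ vertices, record whether a joint leads from it to a child. If one does, also record its type and the vertex of the child at which it ends. There are $9$ possibilities at each vertex, and the record determines the forest. Each of the other $r$ joints is given by two vertices and a type.
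\end{proof}

We will compare small pieces of a scheme with one another.

\begin{definition}
A \textbf{motif} is one of the following three kinds of object.
\begin{enumerate}
    \item A \textbf{box}, which is an eye with only one tile.
    \item An \textbf{upper step}, which is a segment $v_i$ with $0<i<s$ on an upper path, together with the two tiles next to it.
    \item A \textbf{lower step}, which is the same on a lower path.
\end{enumerate}
The \textbf{core} of a motif is a list of four lines. For a box these are its left and right columns and its bottom and top rows. For a step they are the column of $v_i$ and the three rows of its tiles, from bottom to top. The \textbf{patch} of a motif consists of its tiles and all the tiles joined to them.
\end{definition}

Every tile is part of a motif. Since $\Gamma$ has maximum degree at most $4$, a patch has at most $8$ tiles. For the rest of the paper we fix the constants
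\[L=6000,\qquad \gamma=\frac1{192L},\qquad \varepsilon=\frac{\gamma}{200},\]
and we call a scheme \textit{sparse} if $k\le\varepsilon n$ and $r\le2\varepsilon n$. By Lemma \ref{lem:scheme}, a sparse scheme has $(1-\varepsilon)n\le N\le 2n$.

A single line can run through a large part of a scheme, so we cannot hope for many motifs whose patches have no lines in common. The next proposition is a good enough substitute.

\begin{prop}\label{prop:select}
Every sparse scheme has a set of at least $n/(16L)$ motifs, each of which has the following two properties.
\begin{enumerate}
    \item The left and right sides of each of its tiles belong to different columns.
    \item At most one line of its patch appears in the patch of another motif of the set.
\end{enumerate}
\end{prop}

The proof requires a lemma. Let $P$ be a subtree of $\Gamma$. A \textit{trace} of $P$ is a maximal set of sides of its tiles that are connected to each other through joints of $P$. Distances between tiles of $P$ are measured in $P$.

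\begin{lemma}\label{lem:trace}
A trace contains at most one side of any tile. Given two different traces, at most $85$ tiles of $P$ are within distance $2$ of both.
\end{lemma}

\begin{proof}
A shortest chain of linked sides that connects two sides of one tile would be a closed walk in $P$ with no repeated edge. There is no such walk in a tree.

The tiles of a trace form a subtree of $P$. If two traces have two adjacent tiles in common, then both pass through the joint between these tiles. If they had three tiles in common, some tile would have two different vertices lying on both traces. This is impossible, because each trace contains only one side of that tile. So the two subtrees share at most two tiles.

If the subtrees meet, a tile within distance $2$ of both is within distance $2$ of their intersection. If they are disjoint and such a tile exists, it is within distance $2$ of the path connecting them, and that path has at most $5$ tiles. A ball of radius $2$ has at most $17$ tiles, and the bound follows.
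\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:select}]
Take a rooted spanning forest of $\Gamma$. As long as it is possible, find a lowest tile that has at least $L$ remaining descendants, counting itself, and detach these as a \textit{piece}. Each piece is a tree with between $L$ and $4L$ tiles, and fewer than $L$ tiles of each component are left over. The number $p$ of pieces therefore satisfies
\[p\ge\frac{N-kL}{4L}\ge\frac n{8L}\ge 2r.\]

Call a joint \textit{lost} if it is not in the forest, or if it was severed when a piece was detached. The lost joints have at most $2(r+p)\le3p$ ends. Hence at least $p/2$ of the pieces contain at most $6$ such ends. We choose one motif in each of these pieces.

Let $P$ be such a piece, and call a trace of $P$ \textit{open} if one of its sides ends at a lost joint. There are at most $12$ open traces. By Lemma \ref{lem:scheme}, a trace that is not open contains every side belonging to its line. That line then appears in no other trace and in no other piece.

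At most $30$ tiles of $P$ are within distance $1$ of a tile that has a lost joint. By Lemma \ref{lem:trace}, at most $\binom{12}2\cdot85=5610$ tiles are within distance $2$ of two different open traces. Since $L>5640$, some tile $T$ is of neither sort. Choose a motif containing $T$. Its patch lies in $P$, within distance $2$ of $T$, and so it meets at most one open trace. This gives property (2). The left and right sides of a tile of the motif are in different traces, which are not both open, and this gives property (1).
\end{proof}

\section{Clasps}\label{sec:clasps}

In this section we show that two motifs of a maximal ruling cannot be placed close together in a certain way. We begin with a construction that applies to any front.

\begin{lemma}\label{lem:clasp}
Let $A$ and $B$ be eyes of a ruling $\rho$ that are interlaced at all times between $t_1$ and $t_2$, and nested just before $t_1$ and just after $t_2$. Suppose that the following holds for every switch between these times at which $A$ or $B$ meets a third eye $C$.
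\begin{itemize}
    \item If the switch is on the upper path of $A$ or $B$, then the other path of $C$ is not between the lower paths of $A$ and $B$ at that time.
    \item If the switch is on the lower path of $A$ or $B$, then the other path of $C$ is not between the upper paths of $A$ and $B$ at that time.
\end{itemize}
Then $\rho$ is not maximal.
\end{lemma}

\begin{proof}
At each of the times $t_1$ and $t_2$, the two upper paths or the two lower paths of $A$ and $B$ cross. We claim that adding these two crossings to $\rho$ gives a ruling.

Between the two times the eyes neither cross nor share a switch, since they stay interlaced. Their four paths keep the same order $z_1<z_2<z_3<z_4$, with $z_1$ paired with $z_3$ and $z_2$ paired with $z_4$. Once the two crossings are resolved, the four paths keep their order through $t_1$ and $t_2$ as well. The eye that was outermost before $t_1$ then continues along $z_1$ and $z_4$, and on into the eye that is outermost after $t_2$. The inner eye does the same along $z_2$ and $z_3$. So the two new components are eyes, and they are nested at the new switches.

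Before $t_1$ and after $t_2$ the strands are paired just as they were, so the old switches at those times still satisfy Definition \ref{def:ruling}. It remains to consider a switch between $t_1$ and $t_2$ at which some $z_i$ meets a third eye $C$. Two eyes are disjoint or nested exactly when an even number of the paths of one lie between the paths of the other. The partner of $z_i$ has changed from one of $z_1,z_2$ to the other, or from one of $z_3,z_4$ to the other. No path of $C$ lies between the old partner and the new one: one path of $C$ is at the height of $z_i$, and the other is excluded by hypothesis. So the parity is unchanged.
\end{proof}

\begin{example}
The cycle diagram of $3412$ consists of two overlapping squares. The empty set is a ruling, and the lemma turns it into the ruling by Seifert circles.
\end{example}

Now give the lines of $G$ real coordinates, and let $\delta>0$. We say that a motif is \textit{$\delta$-separated} if it has property (1) of Proposition \ref{prop:select} and any two different parallel lines of its patch are more than $\delta$ apart. Write $\xi(g)\in\mathbb R^4$ for the coordinates of the core of a motif $g$. To each kind of motif we assign a vector $e$ of signs:
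\[(+,+,+,+)\ \text{for boxes},\quad(-,+,-,-)\ \text{for upper steps},\quad(+,+,+,-)\ \text{for lower steps}.\]

\begin{prop}\label{prop:mates}
A maximal ruling does not have two different $\delta$-separated motifs $g$ and $\tilde g$, of the same kind, such that
\[0\le e_i\big(\xi_i(\tilde g)-\xi_i(g)\big)\le\delta\qquad\text{for }i=1,2,3,4.\]
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
    \draw[thick] (0,0) rectangle (2.2,1.8);
    \draw[thick,dashed] (0.4,0.4) rectangle (2.6,2.2);
    \draw (0.4,1.8) circle (0.11);
    \draw (2.2,0.4) circle (0.11);
    \node[left] at (0,0.9) {$A$};
    \node[right] at (2.6,1.3) {$B$};
    \draw[thick] (4.8,0)--(8,0);
    \draw[thick] (4.8,1.3)--(6.7,1.3)--(6.7,2.3)--(8,2.3);
    \draw[thick,dashed] (4.8,0.35)--(8,0.35);
    \draw[thick,dashed] (4.8,0.95)--(6.2,0.95)--(6.2,1.95)--(8,1.95);
    \draw (6.2,1.3) circle (0.11);
    \draw (6.7,1.95) circle (0.11);
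    \node[right] at (8,2.3) {$A$};
    \node[right] at (8,1.95) {$B$};
    \node[right] at (8,0.35) {$B$};
    \node[right] at (8,0) {$A$};
\end{tikzpicture}
\caption{Two boxes (left) and two upper steps (right) that form a clasp. The circled crossings become switches.}
\label{fig:clasps}
\end{figure}

\begin{proof}
Suppose that it does, and let $A$ and $B$ be the eyes of $g$ and $\tilde g$. We will contradict Lemma \ref{lem:clasp}, with the clasps shown in Figure \ref{fig:clasps}.

First we make an observation. Suppose that a vertex of a tile of a motif is a switch with an eye $C$. At that moment the other path of $C$ runs along a row $f$. This is a row of the tile of $C$ at that switch, so it is a line of the patch. It is not the row that carries the other path of the motif's own eye. If the motif is $\delta$-separated, these two rows are therefore more than $\delta$ apart.

{\bf Case 1:} The motifs are boxes. Write their cores as $(x_1,x_2,b,a)$ and $(\tilde x_1,\tilde x_2,\tilde b,\tilde a)$. Separation gives $\tilde x_1<x_2$ and $\tilde b<a$. If two corresponding lines were equal, then the two boxes would share a segment of $G$, and would be the same eye. Hence
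\[x_1<\tilde x_1<x_2<\tilde x_2,\qquad b<\tilde b<a<\tilde a.\]
The eye $B$ begins nested inside $A$. The two become interlaced at the crossing $(\tilde x_1,a)$, and become nested again at the crossing $(x_2,\tilde b)$. In between they turn only at $(\tilde x_1,\tilde a)$ and $(x_2,b)$, so these are the only possible switches. At the first, the observation gives $|f-\tilde b|>\delta$, so $f$ is not between $b$ and $\tilde b$. At the second it gives $|f-a|>\delta$, so $f$ is not between $a$ and $\tilde a$. Thus Lemma \ref{lem:clasp} applies.

{\bf Case 2:} The motifs are upper steps. Write their cores as $(x,b,a,a')$ and $(\tilde x,\tilde b,\tilde a,\tilde a')$. Separation gives $\tilde a\le a<\tilde a'\le a'$, so the two vertical segments overlap in height. Being different segments, they lie on different columns, and $\tilde x<x$. Separation also shows that the only vertical segment of $A$ with coordinate in $[\tilde x,x]$ is that of $g$, and the only one of $B$ is that of $\tilde g$. In particular $A\ne B$.

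Just before the column $\tilde x$, and again just after the column $x$, the four paths run along four different rows. It follows that
\[b<\tilde b<\tilde a<a<\tilde a'<a'.\]
So $B$ is nested inside $A$ until the crossing $(\tilde x,a)$. They are interlaced from then until the crossing $(x,\tilde a')$, after which $B$ is nested inside $A$ again. In between, the only possible switches are $(\tilde x,\tilde a')$ and $(x,a)$, and both are on upper paths. By the observation, $|f-\tilde b|>\delta$ at the first and $|f-b|>\delta$ at the second. In neither case is $f$ between $b$ and $\tilde b$, so Lemma \ref{lem:clasp} applies.

{\bf Case 3:} The motifs are lower steps. A half-turn of the plane reverses time and height. It carries rulings to rulings and lower steps to upper steps, and it reduces this case to Case 2.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

Fix a sparse scheme with $n$ columns and $n$ rows, and give its lines independent uniform coordinates in $[0,1]$. By Lemma \ref{lem:scheme} this determines a grid diagram. Let $\mathcal E$ be the event that the diagram has a maximal ruling whose scheme is the given one, with the given identification of lines.

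\begin{prop}\label{prop:estimate}
For all large $n$, and every sparse scheme, $\mathbb P(\mathcal E)\le n^{-\gamma n/20}$.
\end{prop}

\begin{proof}
Put $q=\lfloor n^{1/10}\rfloor$, $\delta=1/q$, $t=q^2$ and $m=t^4$. Take the set of motifs provided by Proposition \ref{prop:select}. A line of one of their patches is \textit{shared} if it appears in another of them, so that each patch has at most one shared line.

We \textit{freeze} one line in the core of each motif. If the core contains the shared line, we freeze that one. If the shared line is outside the core, we freeze a line of the core perpendicular to it. If there is no shared line, we freeze any line of the core. The lines of the patch that are neither shared nor frozen are called \textit{free}.

There are three kinds of motif, and four positions in the core for the frozen line. We keep a set of at least $n/(192L)=\gamma n$ motifs that agree in both respects, and condition on the coordinates of all lines other than the free lines of these motifs. The free coordinates are still independent and uniform, and no two patches have a free line in common.

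A patch has at most $16$ columns and $16$ rows, and so at most $240$ pairs of parallel lines. At least one line of each pair is free. Therefore
\begin{equation}\label{eq:separated}
    \mathbb P(\text{a given motif is not $\delta$-separated})\le 240\cdot2\delta=480/q.
\end{equation}

For each $i$ with $e_i=-1$ we now write $\xi_i$ in place of $1-\xi_i$, so that all the signs in Proposition \ref{prop:mates} are positive. Divide $[0,1]$ into $q$ intervals of length $\delta$, and sort the motifs into classes according to the interval that contains their frozen coordinate. Split each class into \textit{bundles} of $m$ motifs, discarding fewer than $qm=q^9$ motifs in all.

Consider one bundle. Arrange its motifs in increasing order of the frozen coordinate, breaking ties arbitrarily, and cut the list into $t$ consecutive groups of size $t^3$. Give each motif an \textit{address} in $\{1,\ldots,t\}^4$. The first entry is the number of its group. The other three say which of $t$ equal subintervals of $[0,1]$ contain the three free coordinates of its core.

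Suppose that the addresses of two motifs of the bundle differ by $\lambda(1,1,1,1)$, with $1\le\lambda<q$. Then each of the four coordinates of their cores differs by an amount in $[0,\delta]$, because $(\lambda+1)/t\le\delta$. By Proposition \ref{prop:mates}, on the event $\mathcal E$ they are not both $\delta$-separated. The set $\{1,\ldots,t\}^4$ is a union of at most $4t^3$ diagonals in the direction $(1,1,1,1)$. So on $\mathcal E$ the addresses of the $\delta$-separated motifs form a set $O$ with
\[|O|\le t^4/q+4t^3\le 5m/q.\]

Now fix any set $O$ of at most $5m/q$ addresses. Let $p_u$ be the probability that a motif of the $u$th group has its address in $O$. The average of $p_1,\ldots,p_t$ is $|O|/m\le5/q$. By independence, \eqref{eq:separated} and the inequality of arithmetic and geometric means, the probability that every motif of the bundle either has its address in $O$ or fails to be $\delta$-separated is at most
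\[\prod_{u=1}^t\left(\frac{480}q+p_u\right)^{t^3}\le\left(\frac{485}q\right)^m.\]
There are at most $2^m$ choices for $O$. Thus $\mathcal E$ implies, for each bundle, an event of probability at most $(970/q)^m$ that depends only on the free lines of that bundle. These events are independent, and so for large $n$
\[\mathbb P(\mathcal E)\le\left(\frac{970}q\right)^{\gamma n-q^9}=n^{-\gamma n/10+o(n)}.\]
The bound does not depend on the scheme or on the coordinates that were fixed, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first dispose of the diagrams with more than $\varepsilon n$ components. Once it is oriented, a diagram is determined by two permutations. One gives the column in which each row ends. The other gives the row that the link visits next, and it has one cycle for each component. At most $\binom nk n^{n-k}$ permutations have $k$ cycles, since such a permutation can be recovered from one element of each cycle and the images of all the other elements. So the number of these diagrams is at most
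\[n!\,2^nn^{(1-\varepsilon)n}\le(2e)^nn^{-\varepsilon n}(n!)^2.\]

Now let $G$ be a ruled diagram with at most $\varepsilon n$ components and crossing number at most $\varepsilon n$, and choose a maximal ruling of $G$. By \eqref{eq:degree} and Lemma \ref{lem:scheme}, its scheme is sparse. By Lemma \ref{lem:count} there are at most $e^{\mathcal O(n)}n^{4\varepsilon n}$ sparse schemes.

For a given scheme, each choice of an order on its columns and an order on its rows has probability $(n!)^{-2}$. The scheme therefore accounts for at most $(n!)^2\,\mathbb P(\mathcal E)$ diagrams. Since $\gamma/20=10\varepsilon$, Proposition \ref{prop:estimate} shows that the number of diagrams $G$ is at most $e^{\mathcal O(n)}n^{-6\varepsilon n}(n!)^2$. Adding the two bounds proves the theorem with $c=\varepsilon/2$.
\end{proof}

\section{Further Results}\label{sec:further}

To obtain lower bounds we count the ways of enlarging a diagram. Place the lines of $G$ at the coordinates $1,\ldots,n$, and let $z$ be one of the $(n+1)^2$ points whose coordinates are in $\{\frac12,\frac32,\ldots,n+\frac12\}$. A corner $v$ is \textit{visible} from $z$ if the closed rectangle with opposite vertices $z$ and $v$ contains no other corner. In that case let $G_{z,v}$ be the diagram of size $n+1$ in which $v$ is replaced by the other three vertices of the rectangle. This is a large-scale version of the usual stabilization move.

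\begin{lemma}\label{lem:stab}
The diagrams $G$ and $G_{z,v}$ represent the same link. If $z$ is to the upper left or the lower right of $v$, then they represent the same Legendrian link.
\end{lemma}

\begin{proof}
If $z$ is next to $v$, the move is an ordinary stabilization. Suppose also that $z$ is to the upper left of $v$. When $v$ is an upper-left corner, the front changes by a Legendrian Reidemeister I move, and for the other three types of corner it changes by a planar isotopy. The lower-right case follows by a half-turn.

In general, stabilize next to $v$ in the direction of $z$. Then slide the new column to the horizontal position of $z$, and slide the new row to the height of $z$. No other corner lies in the closed rectangle, so both slides are sequences of commutations.
\end{proof}

The triple $(G,z,v)$ can be recovered from $G_{z,v}$ and its corner $z$. Hence each diagram of size $n+1$ comes from at most $2(n+1)$ triples.

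\begin{proof}[Proof of Theorem \ref{thm:prob}]
By Theorem \ref{thm:ruth}, $p_n(K)$ is the number $m_n$ of ruled diagrams of $K$ of size $n$, divided by $n!(n-1)!/2$. The upper bound follows from Theorem \ref{thm:main}, with any smaller constant $c$.

If no corner lies to the upper left or the lower right of $z$, then the corners to the left of $z$ are exactly those below it. This happens for at most one $z$ on each vertical line. For each of the other points $z$, of which there are at least $n(n+1)$, choose a corner in one of these two quadrants whose rectangle is minimal under inclusion. That corner is visible from $z$. Lemma \ref{lem:stab} now gives $m_{n+1}\ge\frac n2m_n$. So for large $n$ we have $m_n\ge c_K2^{-n}(n-1)!$, with $c_K>0$, and
\[p_n(K)\ge\frac{c_K}{2^nn!}\ge n^{-n}.\qedhere\]
\end{proof}

If all four quadrants are allowed, we gain a logarithm. The proof uses the familiar relation between empty rectangles and binary search trees (see \cite{DHIKP}).

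\begin{lemma}\label{lem:visible}
In any grid diagram of size $n$, there are at least $\frac12(n+1)^2\log_2(n+1)$ pairs $(z,v)$ with $v$ visible from $z$.
\end{lemma}

\begin{proof}
Fix the height of $z$, and perturb it slightly so that no two rows are at the same distance from it. For each column, call the corner closer to this height its \textit{near corner}. Insert the columns into a binary search tree, keyed by their coordinates, in increasing order of the vertical distance to their near corners. The $n+1$ horizontal positions of $z$ correspond to the external nodes of the tree. The search paths to these nodes contain a total of at least $(n+1)\log_2(n+1)$ columns, as in any binary tree with $n+1$ leaves.

A column on the search path of $z$ was inserted before all the columns between it and $z$. So the rectangle spanned by $z$ and its near corner $v$ contains no other corner, except possibly the other end of the row of $v$. One of the two ends of this row is therefore visible from $z$. A row arises in this way from at most two columns, so the number of visible corners is at least half the length of the search path. Summing over the $n+1$ heights completes the proof.
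\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $g_n$ be the number of diagrams of size $n$ of the given link. By Lemmas \ref{lem:stab} and \ref{lem:visible},
\[g_{n+1}\ge\tfrac14(n+1)\log_2(n+1)\,g_n.\]
Iterate this from a size at which $g_n>0$, and use $\prod_{i=2}^n\log_2i=(\log_2n)^ne^{-o(n)}$.
\end{proof}

Finally, we describe what remains open. Our argument gives a constant $c$ of about $10^{-9}$, and we have not tried to optimize it. We conjecture that the lower bounds are close to the truth, so that every link has $n^{n+o(n)}$ grid diagrams of size $n$.

The main obstacle is the hypothesis that the diagram is ruled. A stabilized Legendrian knot has no ruling, and so we have no scheme to start from. By \cite{CRS}, the oriented diagrams of the unknot of size $n$ fall into only $n(n^2-1)/6$ classes under commutations and cyclic shifts. Theorem \ref{thm:main} bounds the sizes of the classes with Thurston--Bennequin number $-1$. A bound of the same form for the other classes would give a complete answer to question (1) for the unknot.

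\end{document}
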